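# A short proof of non-integrality for Steinberg modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Patzt, Wilson and Yasaki proved that the Steinberg module of a non-Euclidean imaginary quadratic PID is not generated by integral apartment classes. We give a one-page proof from the definitions. It needs no PID hypothesis and exhibits an explicit class outside the span of the integral ones. An independent supplement recovers their lower bounds on top-degree cohomology without spectral sequences or machine computation.

## 1. Statement and background

Let $K\subset\mathbb C$ be an imaginary quadratic field with ring of integers $\mathcal O$ and discriminant $-D$. Let $n\ge2$, and let $C_n$ be the free abelian group on the complete flags $V_1\subset\dots\subset V_n=K^n$. These flags are the top simplices of the Tits building $\mathcal T_n(K)$. The Steinberg module $\mathrm{St}_n=\widetilde H_{n-2}(\mathcal T_n(K))$ is therefore the subgroup of cycles in $C_n$.

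A basis $v_1,\dots,v_n$ of $K^n$ gives the *apartment class*
$$[v_1,\dots,v_n]=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\bigl(\langle v_{\sigma(1)}\rangle\subset\langle v_{\sigma(1)},v_{\sigma(2)}\rangle\subset\cdots\bigr)\in\mathrm{St}_n. \tag{1}$$
It is *integral* if $\mathcal O^n=\bigoplus_i(\mathcal O^n\cap Kv_i)$.

If $\mathcal O$ is not Euclidean, then in particular it is not Euclidean for the norm. So there is a $z\in K$ with
$$|z-a|\ge1\quad\text{for all }a\in\mathcal O. \tag{2}$$

**Theorem 1.** *Suppose that $\mathcal O$ is not Euclidean and $n\ge2$. Then $\mathrm{St}_n$ is not generated by integral apartment classes. More precisely, for each $z\in K$ satisfying (2), there is a homomorphism $\Phi\colon\mathrm{St}_n\to\mathbb Z$ that kills every integral apartment class and has*
$$\Phi[e_1,\ ze_1+e_2,\ e_3,\dots,e_n]=1.$$

### Previous results

Integral apartment classes do generate when $\mathcal O$ is Euclidean (Ash–Rudolph [AR]). They do not generate when $\mathcal O$ is not a PID (Church–Farb–Putman [CFP, Theorem B]). The remaining case, that of non-Euclidean PIDs, is the main theorem of Miller–Patzt–Wilson–Yasaki [MPWY, Theorem 1.1]. Theirs is the only earlier proof I know. It uses:

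- Cohn's theorem [C] that elementary matrices do not generate $\mathrm{SL}_2(\mathcal O)$, with results of [CFP] and Hatcher–Wahl to deduce that a certain graph is disconnected;
- van der Kallen's connectivity theorem for complexes of partial bases;
- the Solomon–Tits theorem;
- Quillen's spectral sequence for a map of posets.

### What is new

The proof in §2 uses none of these results, nor the classification of fields of class number one. The passage from rank 2 to rank $n$, which is the bulk of the proof in [MPWY], becomes a cancellation of the terms of (1) in pairs. The rank 2 case is proved directly from the triangle inequality. The argument treats all class numbers at once, and its explicit class has infinite order modulo the integral ones.

Two ingredients have antecedents. Step 1 below condenses the norm-growth idea of Cohn [C] into a shortest-path argument; see [N, S, H] for other treatments of Cohn's theorem and the associated graph. Step 2 selects the flags through a fixed subspace. This operation underlies the Steinberg coproduct [AMP], a form of which appears in the last remark of [MPWY]. The observation here is that it reduces the theorem to rank 2 with no connectivity input.

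## 2. Proof of Theorem 1

Fix $z$ satisfying (2).

**Step 0. Every nonzero non-unit $q\in\mathcal O$ has $|q|\ge2$.**

We have $\mathcal O=\mathbb Z+\mathbb Z\omega$ with $\operatorname{Im}\omega=\sqrt D/2$. So every complex number lies within $\sqrt{1/4+D/16}$ of $\mathcal O$, and (2) forces $D\ge12$. As $-12$ is not a field discriminant, $D>12$. If $q$ is not real, the integer $|q|^2$ is at least $D/4>3$. If $q$ is real, then $q\in\mathbb Z\setminus\{0,\pm1\}$. In both cases $|q|\ge2$.

Now form a graph whose vertices are the lines in $K^2$, joining $Ku$ to $Ku'$ whenever $u,u'$ is a basis of $\mathcal O^2$. Let $X$ be the connected component of $K(1,0)$.

**Step 1. The line $K(z,1)$ is not in $X$.**

Suppose it is, and take a shortest path $L_0,\dots,L_m$ from $K(1,0)$ to $K(z,1)$. Choose generators $u_i=(x_i,y_i)$ of $L_i\cap\mathcal O^2$, with $u_0=(1,0)$. Rescaling them in turn by units, we may assume $\det(u_i,u_{i+1})=1$. Then $y_1=1$. For $0<i<m$ we have $\det(u_i,u_{i-1}+u_{i+1})=0$, so
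$$u_{i-1}+u_{i+1}=q_iu_i,\qquad\text{where } q_i=\det(u_{i-1},u_{i+1})\in\mathcal O.$$
If $q_i$ were zero or a unit, then $L_{i-1}$ and $L_{i+1}$ would be equal or adjacent, and the path could be shortened. Hence $|q_i|\ge2$.

Put $t_i=|x_i-zy_i|$. The triangle inequality gives $t_{i-1}+t_{i+1}\ge2t_i$, so the differences $t_{i+1}-t_i$ are nondecreasing. The first difference is $|x_1-z|-1$, which is nonnegative by (2). Hence $t_m\ge t_0=1$. But $u_m\in K(z,1)$ gives $t_m=0$, a contradiction.

**Step 2. The homomorphism $\Phi$.**

Put $E_k=\langle e_1,\dots,e_k\rangle$ and identify $E_2$ with $K^2$. Define $\Phi\colon C_n\to\mathbb Z$ on flags by
$$\Phi(V_1\subset\dots\subset V_n)=\begin{cases}1&\text{if }V_k=E_k\text{ for all }k\ge2\text{ and }V_1\in X,\\0&\text{otherwise,}\end{cases}$$
and restrict it to $\mathrm{St}_n$.

Let $[v_1,\dots,v_n]$ be integral, and put $M_i=\mathcal O^n\cap Kv_i$. Pair the terms of (1) by exchanging $i=\sigma(1)$ and $j=\sigma(2)$. The two flags in a pair have opposite signs and the same $V_k$ for $k\ge2$. We claim that $\Phi$ takes the same value on both.

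Suppose it takes the value 1 on one of them, say the one with $V_1=Kv_i$. Then $E_2=Kv_i\oplus Kv_j$, and intersecting $\mathcal O^n=\bigoplus_l M_l$ with $E_2$ gives $\mathcal O^2=M_i\oplus M_j$. Since $Kv_i\in X$, the module $M_i$ is generated by a member of a basis of $\mathcal O^2$. So $M_j\cong\mathcal O^2/M_i$ is free as well, and $Kv_j$ is adjacent to $Kv_i$. Thus $Kv_j\in X$, which proves the claim. Every pair cancels, and $\Phi[v_1,\dots,v_n]=0$.

Finally, exactly two flags in $[e_1,ze_1+e_2,e_3,\dots,e_n]$ have $V_k=E_k$ for all $k\ge2$. One has sign $+$ and $V_1=K(1,0)\in X$. The other has sign $-$ and $V_1=K(z,1)\notin X$. So $\Phi$ takes the value 1 on this class. ∎

## 3. Supplement: the cohomology bounds

The proof of the main theorem is complete. The machinery of [MPWY] also yields a second result, and this section shows that it can be removed there too.

**Theorem 2** ([MPWY, Theorem 1.3]). *Let $(D,r)=(43,1)$, $(67,2)$ or $(163,6)$. For all $n\ge1$,*
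$$\dim H^{4n^2-2n}(\mathrm{SL}_{2n}(\mathcal O);\mathbb Q)\ge r^n.$$

The original proof uses the results listed in §1, Rahm's calculation of the homology of Bianchi groups, and a machine computation of Voronoi homology. We keep only its use of Borel–Serre duality [BS]:
$$H^{N^2-N}(\mathrm{SL}_N(\mathcal O);\mathbb Q)\cong(\mathrm{St}_N\otimes\mathbb Q)_{\mathrm{SL}_N(\mathcal O)}.$$

From now on chains have rational coefficients. The three rings are PIDs with units $\pm1$. Call a linear functional $\phi$ on $\mathrm{St}_N$ *odd* if $\phi(g\xi)=\det(g)\phi(\xi)$ for all $g\in\mathrm{GL}_N(\mathcal O)$. By duality, it suffices to find $r^n$ independent odd functionals on $\mathrm{St}_{2n}$. The next two propositions do this.

### From rank 2 to rank $2n$

**Proposition 3.** *If $\mathrm{St}_2$ has $r$ independent odd functionals, then $\mathrm{St}_{2n}$ has $r^n$.*

*Proof.* For $N\ge4$, define $\Delta\colon C_N\to C_2\otimes C_{N-2}$ by sending a flag with $V_2=E_2$ to $V_1\otimes(V_\bullet/E_2)$, and all other flags to zero. A chain is a cycle exactly when it is killed by forgetting $V_k$, for each $1\le k<N$. The conditions with $k\ne2$ show that $\Delta(\mathrm{St}_N)\subset\mathrm{St}_2\otimes\mathrm{St}_{N-2}$.

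For each plane $P\subset K^N$, choose $g_P\in\mathrm{GL}_N(\mathcal O)$ with $g_PP=E_2$. Given odd functionals $\phi$ on $\mathrm{St}_2$ and $\psi$ on $\mathrm{St}_{N-2}$, define the finite sum
$$(\phi*\psi)(\xi)=\sum_P\det(g_P)\,(\phi\otimes\psi)\bigl(\Delta(g_P\xi)\bigr).$$
Two choices of $g_P$ differ by a block triangular matrix. Since $\phi$ and $\psi$ are odd, each term is independent of the choice. Using $g_Pg$ as the choice for $g^{-1}P$ then shows that $\phi*\psi$ is odd.

On an apartment class, only planes $P$ spanned by two of its vectors $v,w$ contribute. Suppose $v,w\in\mathcal O^N$ are independent modulo every prime, so that they form a basis of $P\cap\mathcal O^N$. The substitution $(v,w)\mapsto(w,-v)$ has determinant 1 and negates $[v,w]$. Such a plane therefore contributes zero.

The classes $[e_1,u]$ with $u\in\mathcal O^2\setminus Ke_1$ primitive span $\mathrm{St}_2$. So there are odd functionals $\phi_1,\dots,\phi_r$ and primitive vectors $u_j=(x_j,y_j)$ for which $(\phi_i[e_1,u_j])$ is the $r\times r$ identity matrix. For $J=(j_1,\dots,j_n)\in\{1,\dots,r\}^n$, put $A_J=[v_1,w_1,\dots,v_n,w_n]$, where
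$$v_k=e_{2k-1},\qquad w_k=e_{2k-2}+x_{j_k}e_{2k-1}+y_{j_k}e_{2k},\qquad e_0=0.$$

Every pair of these vectors other than $v_1,w_1$ is independent modulo every prime. For a pair with indices $k<l$, use coordinates $2l-1$ and $2l$. For $v_k,w_k$ with $k>1$, use coordinate $2k-2$. Hence only $P=E_2$ contributes, and
$$\Delta A_J=[e_1,u_{j_1}]\otimes A_{(j_2,\dots,j_n)}.$$
By induction, $\phi_{i_1}*(\phi_{i_2}*(\cdots*\phi_{i_n}))$ takes the value 1 on $A_J$ if $J=(i_1,\dots,i_n)$, and 0 otherwise. ∎

### Rank 2

We use sums over binary Hermitian forms, in the manner of Zagier's sums over quadratic forms [Z]. See [Ka, DGL] for related Bianchi cocycles and [JR] for the corresponding geodesic surfaces.

**Proposition 4.** *For $(D,r)$ as in Theorem 2, $\mathrm{St}_2$ has $r$ independent odd functionals.*

*Proof.* Put $\delta=\sqrt{-D}$. Let $\chi$ be the quadratic character of $\mathcal O/\delta=\mathbb F_D$; it has $\chi(-1)=-1$. Let $m\in\{6,10,14,15,22,24\}$. Since 2 and 3 are inert in $K$, the number $m$ is not a norm from $K$.

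*Construction.* Let $\mathcal H_m$ be the set of Hermitian forms $H$ on $K^2$, linear in the second variable, that have determinant $-m/D$ and for which $h(v)=H(v,v)$ is integer-valued on $\mathcal O^2$. Their matrices are
$$\begin{pmatrix}a&\beta/\delta\\-\bar\beta/\delta&c\end{pmatrix},\qquad a,c\in\mathbb Z,\quad\beta\in\mathcal O,\quad|\beta|^2-Dac=m.$$
Put $\chi(H)=\chi(\beta)\in\{\pm1\}$. On $\mathcal O^2$ we have $\delta H(v,w)\equiv\beta\det(v,w)\pmod\delta$. Hence $\chi(H\circ g)=\det(g)\chi(H)$ for $g\in\mathrm{GL}_2(\mathcal O)$. Also $\chi(-H)=-\chi(H)$.

For independent $v,w\in\mathcal O^2$, the Gram determinant gives
$$|\delta H(v,w)|^2-D\,h(v)h(w)=m\,|\det(v,w)|^2. \tag{3}$$
Since $m$ is not a norm, $h$ vanishes on no line. Equation (3) also shows that only finitely many $H\in\mathcal H_m$ have $h(v)h(w)<0$.

Let $\mathbf 1_H\colon C_2\to\mathbb Q$ send a line to 1 if $h$ is positive on it, and to 0 otherwise. Then $\phi_m=\frac12\sum_{H\in\mathcal H_m}\chi(H)\mathbf 1_H$ is a finite sum on each element of $\mathrm{St}_2$, and it defines an odd functional. Pairing $H$ with $-H$ gives
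$$\phi_m[v,w]=\sum_{H\in\mathcal H_m:\ h(v)>0>h(w)}\chi(H). \tag{4}$$

*Evaluation.* Given $y\in\{3,4,5,6\}$ and $t\in\mathcal O$, choose $x\in\mathcal O$ with $\delta x\equiv t\pmod y$. Take $v=e_1$ and $w=(x,y)$. A form occurring in (4) is determined by
$$a=h(v),\qquad k=-h(w),\qquad\gamma=\delta H(v,w)=a\delta x+\beta y,$$
and these satisfy
$$|\gamma|^2=my^2-Dak,\qquad a,k\ge1,\qquad\gamma\equiv at\pmod y. \tag{5}$$
Conversely, every solution of (5) with $a=1$ comes from such a form. Take $\beta=(\gamma-\delta x)/y$. Then $y^2|\beta|^2\equiv my^2\pmod D$, so $c=(|\beta|^2-m)/D$ is an integer.

Each row below specifies a functional, by $m$, and a class $[v,w]$, by $(y,t)$. The last column is found by writing $\gamma=(p+q\delta)/2$ and trying $|q|\le3$.

| $D$ | $m$ | $y$ | $t$ | $my^2-Dj\ge0$ for $j=1,2,\dots$ | all $\gamma$ with these norms |
|---|---|---|---|---|---|
| 43 | 6 | 3 | $(1+\delta)/2$ | 11 | $(\pm1\pm\delta)/2$ |
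| 67 | 10 | 3 | $(5+\delta)/2$ | 23 | $(\pm5\pm\delta)/2$ |
| 67 | 6 | 4 | $(7+\delta)/2$ | 29 | $(\pm7\pm\delta)/2$ |
| 163 | 24 | 3 | $(7+\delta)/2$ | 53 | $(\pm7\pm\delta)/2$ |
| 163 | 14 | 4 | $(9+\delta)/2$ | 61 | $(\pm9\pm\delta)/2$ |
| 163 | 15 | 5 | $7$ | 212; 49 | $\pm7\pm\delta$; $\pm7$ |
| 163 | 22 | 5 | $(9+3\delta)/2$ | 387; 224; 61 | $(\pm9\pm3\delta)/2$; none; $(\pm9\pm\delta)/2$ |
| 163 | 10 | 6 | $(25+\delta)/2$ | 197; 34 | $(\pm25\pm\delta)/2$; none |
| 163 | 6 | 6 | $(7+\delta)/2$ | 53 | $(\pm7\pm\delta)/2$ |

In each row, test $\gamma\equiv at\pmod y$ for the listed $\gamma$ and the positive divisors $a$ of $j$. Exactly one solution of (5) remains, and it has $a=1$ and $\gamma=t$. So each functional takes the value $\pm1$ on its own class.

Each functional also vanishes on the classes of earlier rows with the same $D$, because (5) then has no solution:

- When the earlier row has smaller $y$, the number $my^2-Dj$ is negative except for $D=163$ and $(m,y)=(15,4),(22,3),(22,4),(10,5)$. These cases give $77$; $35$; $189,26$; and $87$. Each is divisible to an odd power by one of the inert primes $2,3,7$, so none is a norm.
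- When it has the same $y$, we have $(m,y,t)=(22,5,7)$ or $(6,6,(25+\delta)/2)$. In the first case no listed $\gamma$ is congruent to a rational integer modulo 5. In the second, $a=1$ and $t-\gamma\in\{9,16,9+\delta,16+\delta\}$, none of which is divisible by 6.

For each $D$, the $r\times r$ matrix of values is thus triangular with diagonal entries $\pm1$. This proves Proposition 4, and with it Theorem 2. ∎
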